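\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}

\newcommand{\m}[1]{\mathrm{E}\left[#1\right]}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title[The law of the minimum assignment]
{The exact law of the minimum assignment for arbitrary cost distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the distribution of the cost of the minimum $k$-assignment in an
$m$ by $n$ matrix with independent rows of arbitrary distributions. Its Laplace
transform is a mixed volume of explicit convex bodies. For identically
distributed rows with a density we also express it through an urn process,
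whose case of exponential entries is the urn of Buck, Chan and Robbins.
\end{abstract}

\maketitle

\section{Exact formulas for the random assignment problem}

Choose $n$ entries from an $n$ by $n$ matrix of independent $\exp(1)$
variables, one in each row and one in each column, so as to make their sum as
small as possible. Giorgio Parisi \cite{P98} guessed that the mean of this sum is
\begin{equation}\label{Parisi}
1+\frac14+\frac19+\dots+\frac1{n^2}.
\end{equation}
For $k$ entries in an $m$ by $n$ matrix, Don Coppersmith and Gregory Sorkin
\cite{CS99} proposed the value
\begin{equation}\label{CS}
\sum_{\substack{i,j\geq0\\ i+j<k}}\frac1{(m-i)(n-j)}.
\end{equation}
Both formulas were proved by Svante Linusson and Johan W\"astlund \cite{LW04},
and independently by Chandra Nair, Balaji Prabhakar and Mayank Sharma
\cite{NPS05}. Marshall Buck, Clara Chan and David Robbins \cite{BCR02}
discovered that behind \eqref{CS} there is a process of drawing weighted balls
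from an urn, and their conjecture was established in \cite{LW03}.

The next question is to find the whole distribution. Sven Erick Alm and Sorkin
\cite{AS02} computed the Laplace transform for $k\leq4$, and W\"astlund
\cite{W26} has recently given a recursion that computes it for all $k$, $m$ and
$n$. All these results depend on the entries being exponential.

Two recent papers show that there is exact structure for other distributions
too. Gilles Mordant \cite{M26} derived the joint density of the dual variables
for uniform entries, and used it to prove a central limit theorem. Yunzong Xu
\cite[Section~2]{X26} proved that for a square matrix with independent and
identically distributed rows, the \emph{mean} of the optimum is $n$ times the
mean cost of transporting the row distribution to columns with random
Dirichlet masses. This is the result closest to ours.

Here we find the entire law, for all $k$, $m$ and $n$, assuming only that the
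rows are independent. They may have different distributions, and the entries
within a row may be dependent, discrete, zero or infinite. In particular all
matrices of \cite{BCR02, LW03} are included. For a square matrix whose rows are
independent copies of $(\xi_1,\dots,\xi_n)$, the optimum $C$ satisfies
\begin{equation}\label{volume}
\m{e^{-\lambda C}}=n!\cdot\vol(K),\qquad \lambda>0,
\end{equation}
where $K\subset\R^n$ is the convex body with support function
\begin{equation}\label{support}
h(x)=\m{\max\left(0,x_1e^{-\lambda\xi_1},\dots,x_ne^{-\lambda\xi_n}\right)}.
\end{equation}
Thus an optimization over $n!$ permutations is replaced by the choice of the
best entry in a single row. Xu's formula is the first order term of
\eqref{volume} at $\lambda=0$, and the second order term gives the variance.

The main theorem has a geometric version, Theorem \ref{T:geometric}, and a
probabilistic version, Theorem \ref{T:urn}. The latter shows that the urn of
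Buck, Chan and Robbins is a special case of a process that can be run for any
row distribution with a density, and that this process governs the law of the
optimum as well as its mean. We also extend the geometric version to matroid
constraints, and obtain inequalities that compare different row distributions.

Our formulas are finite-dimensional integrals, and we do not claim that they
have closed forms in general. The probabilistic version needs identically
distributed rows, so the unequal row weights and prescribed zeros of
\cite{LW03} are covered by the geometric version only.

\section{Main Theorem}

Let $M$ be an $m$ by $n$ matrix with entries in $[0,\infty]$, and let
$1\leq k\leq\min(m,n)$. A \emph{$k$-assignment} consists of $k$ positions in
distinct rows and distinct columns. Its cost is the sum of the corresponding
entries, and ${\min}_k(M)$ is the least such cost. We put $e^{-\infty}=0$.

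By a \emph{convex body} we mean a nonempty compact convex set. A convex body $K$
is determined by its support function $h(x)=\max_{y\in K}x\cdot y$. We normalize
the \emph{mixed volume} of $N$ convex bodies in $\R^N$ by
$$\MV(K_1,\dots,K_N)=\sum_{\emptyset\neq S\subseteq\{1,\dots,N\}}
(-1)^{N-|S|}\,\vol\Big(\sum_{i\in S}K_i\Big).$$
The following facts can be found in \cite[Chapter~5]{S14}. The mixed volume is
symmetric and continuous in the Hausdorff metric. In each argument it is
increasing under inclusion, and linear under Minkowski combinations with
nonnegative coefficients. Moreover $\MV(K,\dots,K)=N!\,\vol(K)$, and the mixed
volume of the segments $[0,v_1],\dots,[0,v_N]$ is $|\det(v_1,\dots,v_N)|$.

For a nonnegative vector $w\in\R^N$, let $\Delta(w)$ be the convex hull of
$0,w_1e_1,\dots,w_Ne_N$, and let $\Delta=\Delta(1,\dots,1)$. If $w$ is random
and bounded, we write $\m{\Delta(w)}$ for the convex body whose support function
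is the mean of that of $\Delta(w)$, namely
$$x\mapsto\m{\max(0,x_1w_1,\dots,x_Nw_N)}.$$
It lies in the nonnegative orthant and contains the origin. Bodies of this kind
were studied under the name \emph{max-zonoids} by Ilya Molchanov \cite{Mo08}.

\begin{Thm}[Main Theorem, geometric version]\label{T:geometric}
Let $M$ be a random $m$ by $n$ matrix with entries in $[0,\infty]$ and
independent rows. Let $\lambda>0$ and $N=m+n-k$, and define bodies in $\R^N$ by
$$K_i=\m{\Delta\big(e^{-\lambda M(i,1)},\dots,e^{-\lambda M(i,n)},1,\dots,1\big)},
\qquad i=1,\dots,m.$$
Then
\begin{equation}\label{main}
\m{e^{-\lambda\,{\min}_k(M)}}
=\MV(K_1,\dots,K_m,\underbrace{\Delta,\dots,\Delta}_{n-k}).
\end{equation}
\end{Thm}

If $k=m=n$ and the rows have the same distribution, then all the bodies
coincide, and \eqref{main} becomes \eqref{volume}.

\begin{Example}
Take a 2 by 2 matrix of independent $\exp(1)$ entries, $k=2$ and $\lambda=1$.
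The variables $e^{-\xi_j}$ are uniform on $[0,1]$, so
$h(x)=x_1/2+x_2^2/(6x_1)$ for $x_1\geq x_2>0$. The gradient of $h$ traces the
parabolic arc
$$\left(\frac12-\frac{r^2}6,\ \frac r3\right),\qquad 0\leq r\leq1.$$
The body $K$ is bounded by this arc, its mirror image in the diagonal, and the
axes. Its area is $5/27$. On the other hand $Pr(C>t)=(1+t)^2e^{-2t}$, so that
$$\m{e^{-C}}=1-\int_0^\infty(1+t)^2e^{-3t}\,dt=\frac{10}{27},$$
as predicted by \eqref{volume}.
\end{Example}

\section{The simplex lemma}

The geometric version rests on the following deterministic identity. For
matrices of zeros and ones it is a known form of Hall's theorem, see Alexander
Postnikov \cite{Po09}. The planar case occurs, without reference to
assignments, in \cite{Mo08}.

\begin{Lemma}[Simplex Lemma]\label{L:simplex}
If $w_1,\dots,w_N$ are the rows of a nonnegative $N$ by $N$ matrix $(w_{ij})$,
then
\begin{equation}\label{simplex}
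\max_\pi\prod_{i=1}^Nw_{i\pi(i)}=\MV(\Delta(w_1),\dots,\Delta(w_N)),
\end{equation}
where the maximum is over all permutations.
\end{Lemma}

\begin{proof}
By continuity we may assume that all entries are positive. Let $\pi$ attain the
maximum. Linear programming duality for the assignment problem, applied to the
matrix $(\log w_{ij})$, gives positive numbers $\alpha_i$ and $\beta_j$ such that
$w_{ij}\leq\alpha_i\beta_j$, with equality when $j=\pi(i)$. Hence
$$[0,w_{i\pi(i)}e_{\pi(i)}]\subseteq\Delta(w_i)\subseteq\alpha_i\Delta(\beta).$$
The mixed volume of the segments on the left is $\prod_iw_{i\pi(i)}$. The mixed
volume of the simplices on the right is $\prod_i\alpha_i\prod_j\beta_j$, which is
the same number. Now \eqref{simplex} follows from monotonicity.
\end{proof}

The point of \eqref{simplex} is that its right hand side is linear in each
simplex, so that we can take expectations one row at a time. This step is
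borrowed from Richard Vitale \cite{V91}, who treated the absolute value of a
random determinant in the same way, with segments in place of simplices.

\begin{proof}[Proof of Theorem \ref{T:geometric}]
Append $m-k$ columns of zeros to $M$, and then $n-k$ rows of zeros. This gives an
$N$ by $N$ matrix $M'$. Every $N$-assignment in $M'$ has at least $k$ positions
in $M$, and every $k$-assignment in $M$ can be completed at no cost. Since the
entries are nonnegative, ${\min}_N(M')={\min}_k(M)$. With
$w_{ij}=e^{-\lambda M'(i,j)}$, Lemma \ref{L:simplex} gives
$$e^{-\lambda\,{\min}_k(M)}=\MV(\Delta(w_1),\dots,\Delta(w_N)).$$
It remains to show that
\begin{equation}\label{expect}
\m{\MV(\Delta(w_1),\dots,\Delta(w_N))}
=\MV\left(\m{\Delta(w_1)},\dots,\m{\Delta(w_N)}\right).
\end{equation}
If $w_i$ takes finitely many values, then $\m{\Delta(w_i)}$ is the Minkowski
combination $\sum_vPr(w_i=v)\Delta(v)$. When this holds for every $i$,
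\eqref{expect} follows from independence and multilinearity. In general we round
each $w_{ij}$ down to a multiple of $1/r$ and let $r\to\infty$. The support
functions converge uniformly on the unit sphere, so both sides of \eqref{expect}
converge.
\end{proof}

\section{A formula for the variance}

In this section $M$ is an $n$ by $n$ matrix whose rows are independent copies of
a random vector $\xi\in[0,\infty)^n$, and $C={\min}_n(M)$. For a vector $p$ of
\emph{prices} on the columns, let
$$U_p=\min_j(\xi_j+p_j).$$
For a probability vector $y$ we put
\begin{equation}\label{V}
V(y)=\sup_p\left(\m{U_p}-y\cdot p\right).
\end{equation}
Adding a constant to all prices has no effect, so we may require
$\min_jp_j=0$. By Kantorovich duality, $V(y)$ is the least cost of distributing a
unit mass of rows with the law of $\xi$ so that column $j$ receives mass $y_j$.
Let $Y$ be uniformly distributed on the simplex of probability vectors.

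Equation \eqref{Xu} below is due to Xu \cite{X26}. We need it later, and it comes
out of the same calculation as the variance.

\begin{Thm}\label{T:variance}
If the entries have finite means, then
\begin{equation}\label{Xu}
\m{C}=n\,\m{V(Y)}.
\end{equation}
If they are bounded, then for almost every $y$ the supremum in \eqref{V} is
attained at a unique $p=p(y)$ with $\min_jp_j=0$, and
\begin{equation}\label{variance}
\var(C)=n^2\,\var(V(Y))+n\,\m{v(p(Y),Y)},
\end{equation}
where $v(p,y)=\var(U_p)-\sum_jy_j(p_j-y\cdot p)^2$.
\end{Thm}

\begin{proof}
Let $K$ be as in \eqref{volume}, and let $\rho(y)=\max\{r:ry\in K\}$. Integration
along rays turns \eqref{volume} into
\begin{equation}\label{radial}
\m{e^{-\lambda C}}=\m{\rho(Y)^n}.
\end{equation}
A nonnegative vector $z$ lies in $K$ if and only if $x\cdot z\leq h(x)$ for all
$x$, and by the form of $h$ it suffices to test positive $x$. Writing
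$x_j=e^{-\lambda p_j}$, we get
\begin{equation}\label{rho}
\rho(y)=\inf_p\frac{\m{e^{-\lambda U_p}}}{\sum_jy_je^{-\lambda p_j}}.
\end{equation}

Suppose that the entries are at most $A$. If $\min_jp_j=0$, then replacing each
$p_j$ by $\min(p_j,A)$ does not change $U_p$. In both \eqref{V} and \eqref{rho} we
may therefore restrict $p$ to the compact set where $\min_jp_j=0$ and
$\max_jp_j\leq A$. The function $V$ is convex, and if $p$ attains the supremum at
$y$, then $-p$ is a subgradient there. Hence the normalized maximizer is unique
at every interior point where $V$ is differentiable, which is almost everywhere.

Uniformly in $p$ and $y$, the logarithm of the quotient in \eqref{rho} is
$$-\lambda\left(\m{U_p}-y\cdot p\right)+\frac{\lambda^2}2v(p,y)+O(\lambda^3).$$
Thus $\log\rho(y)=-\lambda V(y)+O(\lambda^2)$ uniformly in $y$. Whenever $p(y)$ is
unique, the minimizers in \eqref{rho} converge to it as $\lambda\to0$, and
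$$\log\rho(y)=-\lambda V(y)+\frac{\lambda^2}2v(p(y),y)+o(\lambda^2).$$
By dominated convergence, the right hand side of \eqref{radial} is
$$1-\lambda n\m{V(Y)}+\frac{\lambda^2}2\m{n^2V(Y)^2+n\,v(p(Y),Y)}+o(\lambda^2).$$
This proves \eqref{Xu} and \eqref{variance} for bounded entries. If unbounded
entries are truncated at $A$, then both the optimum and the function $V$ increase
to their untruncated values as $A\to\infty$. So \eqref{Xu} holds in general.
\end{proof}

\section{The fluid urn}\label{S:fluid}

We now describe the process that replaces the urn of Buck, Chan and Robbins.
Think of the columns as vessels, into which we pour a fluid made of rows. Each
row goes where it is cheapest. When a vessel is full, its price is raised just
enough to keep it from overflowing, and the fluid is allowed to rearrange
itself. A column counts as drawn from the urn when its vessel becomes full.

Formally, let $J$ be a finite set of columns, and let $\xi\in[0,\infty)^J$ be a
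random vector such that $\xi_j-\xi_l$ has no atoms for $j\neq l$. Given prices
$p\in[0,\infty)^J$, there is almost surely a unique column $\iota(p)$ minimizing
$\xi_j+p_j$. Fix $\lambda\geq0$. A unit mass of rows placed in column $j$ takes up
the volume $e^{-\lambda\xi_j}$, so we define the \emph{demand} for column $j$ as
$$D_j(p)=\m{e^{-\lambda\xi_j};\ \iota(p)=j}.$$
It is continuous, decreasing in $p_j$, increasing in the other prices, and
unchanged if a constant is added to all prices. Here and below, monotonicity is
meant in the weak sense. For all $p$ and $p'$ we have
\begin{equation}\label{efficient}
\sum_je^{-\lambda p_j}D_j(p')\leq\m{e^{-\lambda U_p}}
=\sum_je^{-\lambda p_j}D_j(p).
\end{equation}

Let the columns have \emph{capacities} $c_j\in(0,\infty]$. We call $p$
\emph{admissible at time $s$} if $sD_j(p)\leq c_j$ for all $j$. Let $s^*$ be the
supremum of the times at which there is an admissible vector. The next lemma
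plays the part of the Nesting Lemma of \cite{BCR02, LW03}. The use of least
prices is familiar from the theory of matching markets \cite{DG85}.

\begin{Lemma}\label{L:fluid}
For every finite $s\leq s^*$ there is a coordinatewise least admissible vector
$p(s)$. Call $x_j(s)=sD_j(p(s))$ the \emph{level} of column $j$, and call the
column \emph{full} if $x_j(s)=c_j$. Then:
\begin{enumerate}
\item[(a)] Some price is zero, and every column of positive price is full.
\item[(b)] The prices are increasing and left-continuous in $s$, and the levels
are increasing and continuous.
\item[(c)] If some capacity is infinite, then $s^*=\infty$. Otherwise
$s^*<\infty$, and all columns are full at time $s^*$.
\item[(d)] If column $j$ is not full at time $s$, then $p(s)$ is unchanged when
$c_j$ is replaced by any capacity that is at least $x_j(s)$.
\item[(e)] The vector $p(s)$ is unchanged when $s$ and all capacities are
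multiplied by the same positive number.
\end{enumerate}
\end{Lemma}

\begin{proof}
The set of admissible vectors is closed. By the monotonicity of the demands it
is also closed under coordinatewise minima. If it is nonempty, an element of
minimal sum is therefore its least element. This element has a zero coordinate,
since otherwise all prices could be lowered equally. If a column had positive
price without being full, then that price alone could be lowered. This proves
(a) whenever $p(s)$ exists, and in particular for $s<s^*$.

If some capacity is infinite, then at any time we get an admissible vector by
putting large prices on the columns of finite capacity and zero on the others.
If all capacities are finite, then $s^*<\infty$, because
$\sum_jD_j(p)\geq\m{\min_je^{-\lambda\xi_j}}>0$. The admissible set shrinks with
time, so $p(s)$ increases, and some coordinate stays zero for all $s<s^*$. If
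$p_j(s)$ tended to infinity as $s\uparrow s^*<\infty$, then $x_j(s)$ would tend to
zero, contrary to (a). Hence $p(s)$ has a finite limit, which is admissible at
time $s^*$. So $p(s^*)$ exists.

The left limit $p(s-)$ is admissible at time $s$ and at most $p(s)$, so it equals
$p(s)$. Let $s<s'$. If $p_j(s')>0$, then $x_j(s')=c_j\geq x_j(s)$. Otherwise
$p_j(s)=p_j(s')=0$, and $D_j(p(s'))\geq D_j(p(s))$. So the levels increase. For
$0<s<s^*$ this gives $D_j(p(s+))\geq D_j(p(s))$ for all $j$, and by
\eqref{efficient} these must be equalities. Since also $x_j(s)\leq s$, the levels
are continuous everywhere. This proves (b).

To finish (c), suppose that some vector admissible at time $s^*<\infty$ leaves a
column below capacity. Among such vectors choose one whose set $S$ of full
columns is smallest. If $S$ is nonempty, add $r$ to the prices in $S$. Every row
then either keeps its choice or leaves $S$. The probability of leaving is
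continuous in $r$, zero at $r=0$, and positive for large $r$. When it is positive
and small enough, the columns outside $S$ remain below capacity, while some
column of $S$ ceases to be full. So $S$ must be empty. But then the vector is
admissible beyond $s^*$, which is impossible.

In (d), lowering $c_j$ shrinks the admissible set without removing $p(s)$.
Raising $c_j$ gives a new least vector $p'\leq p(s)$. Since $p'_j=p_j(s)=0$, we
have $D_j(p')\leq D_j(p(s))$. Thus $p'$ was already admissible, and $p'=p(s)$.
Part (e) is clear from the definition.
\end{proof}

For $s>s^*$ we set $x_j(s)=c_j$. The \emph{volume} of the fluid, and for
$s\leq s^*$ its \emph{cost}, are
$$L(s)=\sum_jx_j(s),\qquad\Phi(s)=s\,\m{\xi_{\iota(p(s))}}.$$

\begin{Lemma}\label{L:optimal}
Suppose that the capacities are finite.
\begin{enumerate}
\item[(a)] If $\lambda>0$ and $K=\m{\Delta((e^{-\lambda\xi_j})_{j\in J})}$, then
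$$L(s)=\max\Big\{\sum_jy_j:\ y\in sK,\ y\leq c\Big\}.$$
\item[(b)] If $\lambda=0$ and $\xi$ has finite mean, then $s^*=\sum_jc_j$. With
$u(p)=\m{U_p}$ we have for $s\leq s^*$ that $L(s)=s$ and
$$\Phi(s)=\max_{p\geq0}\left(s\,u(p)-c\cdot p\right)=\int_0^su(p(r))\,dr.$$
The maximum is attained at $p(s)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $h$ be the support function of $K$. Since $z\cdot D(p)\leq h(z)$ for all
$z$, we have $D(p)\in K$. As $0\in K$, it follows that $x(s)\in sK$ for every $s$.
This settles the case $s\geq s^*$. For $s<s^*$ put $q_j=e^{-\lambda p_j(s)}\leq1$.
If $y\in sK$ and $y\leq c$, then
$$\sum_jy_j\leq s\,h(q)+\sum_j(1-q_j)c_j=\sum_jx_j(s),$$
by \eqref{efficient} and Lemma \ref{L:fluid}(a).

(b) The demands sum to 1, which gives the statements about $L$ and $s^*$. For
every $p\geq0$, letting the rows choose $\iota(p(s))$ shows that
$$s\,u(p)\leq\Phi(s)+x(s)\cdot p\leq\Phi(s)+c\cdot p,$$
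with equality when $p=p(s)$. Hence $\Phi$ is convex, with subgradient $u(p(s))$ at
$s$, and $\Phi(0)=0$.
\end{proof}

\section{An urn formula for the law of ${\min}_k(M)$}

Let $M$ be an $m$ by $n$ matrix whose rows are independent copies of a vector
$(\xi_1,\dots,\xi_n)$ that has a density on $[0,\infty)^n$. Give the $n$ columns
independent $\exp(1)$ capacities. If $k<m$, add a column $0$ with $\xi_0=0$, whose
capacity is the sum of $m-k$ further independent $\exp(1)$ variables. This column
receives all the fluid until it is full. Run the fluid urn, and let $\tau$ be the
first time at which $k$ of the columns $1,\dots,n$ are full. Only the capacities
are random in this process, and their distribution does not depend on that
of~$M$.

\begin{Thm}[Main Theorem, probabilistic version]\label{T:urn}
For the urn with parameter $\lambda>0$,
\begin{equation}\label{urnlaw}
\m{e^{-\lambda\,{\min}_k(M)}}=\m{\left(\frac{L(\tau)}\tau\right)^m}.
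\end{equation}
If the entries have finite means, then for the urn with parameter $0$,
\begin{equation}\label{urnmean}
\m{{\min}_k(M)}=\m{\Phi(\tau)}.
\end{equation}
\end{Thm}

Notice that $L(\tau)/\tau$ is the average of $e^{-\lambda\cdot\text{cost}}$ over
the fluid that has been poured.

For the proof we treat all columns alike. Put $b_0=m-k$ if $k<m$, and
$b_1=\dots=b_n=1$, so that $\sum_jb_j=N$. For $0\leq i\leq N$, let $C_i$ be the least
cost of assigning $i$ independent copies of $\xi$ to columns, when column $j$ may
be used $b_j$ times. Then $C_m$ has the law of ${\min}_k(M)$.

On vessel $j$ we put \emph{marks} at the heights $t_{j,1}<\dots<t_{j,b_j}$, the
first $b_j$ points of a Poisson process of rate 1. These processes are
independent, and $c_j=t_{j,b_j}$. Let $a_j(s)$ be the number of marks of column
$j$ that are at most $x_j(s)$, and let $|a(s)|=\sum_ja_j(s)$. If $\tau_i$ is the
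first time at which $|a(s)|\geq i$, then $\tau=\tau_m$.

Fix an integer vector $a$ with $0\leq a\leq b$, and let $t\in\R^{|a|}$ list the
marks $t_{j,r}$ with $r\leq a_j$. The \emph{reduced urn} has capacity $t_{j,b_j}$ in
the columns where $a_j=b_j$, and infinite capacity in the others. It is
determined by $t$, and we indicate its prices, levels, volume and cost by a
superscript $a$. Let $\sigma_a(t)\in[0,\infty]$ be the first time at which its
levels have reached all the marks in $t$, and let
$$A_a(s)=\{t:\sigma_a(t)\leq s\}.$$
Here $t$ ranges over the lists that are positive and increasing within each
column. By Lemma \ref{L:fluid}(e), $\sigma_a$ is homogeneous of degree 1, so
$A_a(s)=sA_a(1)$ for $s>0$. For $a=0$ this set is a single point, of volume 1.

\begin{Lemma}\label{L:density}
On the event $a(s)=a$, the urn agrees with the reduced urn up to time $s$, and
\begin{equation}\label{density}
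Pr\left(a(s)=a,\ t\in dt\right)=e^{-L^a(s)}\,\mathbf 1_{A_a(s)}(t)\,dt.
\end{equation}
This remains true if $s$ is a function of $t$. Almost surely no two marks are
reached at the same time.
\end{Lemma}

\begin{proof}
If $a(s)=a$, then the columns with $a_j<b_j$ are not full up to time $s$, and the
two urns agree by Lemma \ref{L:fluid}(d). Consequently
\begin{equation}\label{event}
t\in A_a(s),\qquad t_{j,a_j+1}>x^a_j(s)\quad\text{whenever }a_j<b_j.
\end{equation}
Conversely, if \eqref{event} holds, then Lemma \ref{L:fluid}(d) applied to the
reduced urn shows that the urns agree, and hence that $a(s)=a$.

With $t_{j,0}=0$, the density of $t$ is $\prod_j\exp(-t_{j,a_j})$. Condition on
$t\in A_a(s)$. If $a_j=b_j$, then $t_{j,a_j}=x^a_j(s)$. For the other columns, the
inequalities in \eqref{event} are independent and have probabilities
$\exp(t_{j,a_j}-x^a_j(s))$. Every column therefore contributes the factor
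$\exp(-x^a_j(s))$, which gives \eqref{density}.

Suppose that two marks are reached at time $s$, and let $a=a(s-)$. Since the
levels are continuous, these marks are $t_{j,a_j+1}$ and $t_{l,a_l+1}$ for some
$j\neq l$. Then $s$ is the first time at which $x^a_j$ equals $t_{j,a_j+1}$, and
$t_{l,a_l+1}=x^a_l(s)$. So $t_{l,a_l+1}$ is a prescribed function of $t$ and
$t_{j,a_j+1}$. For each choice of $a$, $j$ and $l$, this has probability zero.
\end{proof}

The next lemma connects the urn with the assignment problem. The device of
integrating a Steiner polynomial against an exponential weight is that of
Hadwiger's formula for the Wills functional \cite{H75}.

\begin{Lemma}\label{L:generating}
For the urn with parameter $\lambda>0$,
\begin{equation}\label{gen1}
\m{e^{L(s)}}=\sum_{i=0}^N\frac{s^i}{i!}\,\m{e^{-\lambda C_i}}.
\end{equation}
If the entries have finite means, then for the urn with parameter $0$,
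\begin{equation}\label{gen2}
\m{\Phi(s);\ s<s^*}=e^{-s}\sum_{i=1}^N\frac{s^i}{i!}\,\m{C_i}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\tilde\xi\in\R^N$ be obtained by repeating $\xi_j$ in a block of length
$b_j$. For $z\in[0,\infty)^N$, let $c(z)$ be the vector of block sums. If $z$
consists of the gaps between consecutive marks, starting from height zero, then
its coordinates are independent $\exp(1)$ variables, and $c(z)$ is the vector of
capacities.

Let $K$ be as in Lemma \ref{L:optimal}, and let $\tilde K$ be the corresponding
body for $\tilde\xi$. By multilinearity and Theorem \ref{T:geometric},
$$N!\,\vol(s\tilde K+r\Delta)=\sum_{i=0}^N\binom Ni s^ir^{N-i}\,
\m{e^{-\lambda C_i}}.$$
Hence the right hand side of \eqref{gen1} equals
\begin{equation}\label{Steiner}
\int_0^\infty e^{-r}\,\vol(s\tilde K+r\Delta)\,dr.
\end{equation}
The support function of $s\tilde K+r\Delta$ at a vector is the support function
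of $sK+r\Delta\subset\R^J$ at its block maxima. So a nonnegative $z$ lies in the
former body if and only if $c(z)$ lies in the latter. By Lemma
\ref{L:optimal}(a), this happens exactly when $r\geq\sum_lz_l-L(s)$, where $L$ is
computed with the capacities $c(z)$. Integrating first over $r$, we find that
\eqref{Steiner} is
$$\int_{[0,\infty)^N}\exp\Big(L(s)-\sum_lz_l\Big)\,dz=\m{e^{L(s)}}.$$

For \eqref{gen2} we display the capacities by writing $\Phi(s;c)$. Apply
\eqref{Xu} to an $N$ by $N$ matrix in which each row, independently, is a copy of
$\tilde\xi$ with probability $\theta$ and zero otherwise. In \eqref{V} we may take
the least price to be zero, and we may lower all prices in a block to their
minimum. Lemma \ref{L:optimal}(b) then gives $V(y)=\Phi(\theta;c(y))$. Therefore
$$N\,\m{\Phi(\theta;c(Y))}=\sum_{i=1}^N\binom Ni\theta^i(1-\theta)^{N-i}\,\m{C_i}.$$
The vector of gaps can be written $z=s^*Y$, where $s^*$ is independent of $Y$ and
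has density $r^{N-1}e^{-r}/(N-1)!$. Since $\Phi(s;rc)=r\,\Phi(s/r;c)$, the left hand
side of \eqref{gen2} is
$$\sum_{i=1}^N\frac{\m{C_i}}{i!\,(N-i)!}\int_s^\infty s^i(r-s)^{N-i}e^{-r}\,dr,$$
which equals the right hand side.
\end{proof}

It remains to identify the individual coefficients in Lemma \ref{L:generating}.
This is done by scaling.

\begin{proof}[Proof of Theorem \ref{T:urn}]
Let $\lambda>0$. By \eqref{density},
$$\m{e^{L(s)}}=\sum_a\vol(A_a(s))=\sum_as^{|a|}\,\vol(A_a(1)).$$
Comparison with \eqref{gen1} gives
\begin{equation}\label{coefficient}
\m{e^{-\lambda C_m}}=m!\sum_{|a|=m}\vol(A_a(1)).
\end{equation}
Almost surely $|a(\tau_m)|=m$. Fix $a$ with $|a|=m$. On the cone where
$\sigma_a<\infty$, put $\ell_a(t)=L^a(\sigma_a(t))$. This function is positive and
homogeneous of degree 1. We have $a(\tau_m)=a$ exactly when $\sigma_a(t)<\infty$ and
$a(\sigma_a(t))=a$, and in that case $\tau_m=\sigma_a(t)$. So \eqref{density} with
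$s=\sigma_a(t)$ gives
$$\m{\left(\frac{L(\tau_m)}{\tau_m}\right)^m;\ a(\tau_m)=a}
=\int_{\sigma_a<\infty}\left(\frac{\ell_a}{\sigma_a}\right)^me^{-\ell_a}\,dt.$$
In polar coordinates, the last integral is $(m-1)!$ times the integral of
$\sigma_a^{-m}$ over the unit vectors of the cone, and this is
$m!\,\vol(A_a(1))$. Summing over $a$ and using \eqref{coefficient}, we obtain
\eqref{urnlaw}.

Now let $\lambda=0$ and $1\leq i\leq N$. Fix $a$ with $|a|=i-1$, so that $L^a(s)=s$.
For $s\geq\sigma_a(t)$, the event $a(s)=a$ says that $a(\tau_{i-1})=a$ and
$\tau_i>s$. By \eqref{density}, the joint density of $(t,\tau_i)$ on the event
$a(\tau_{i-1})=a$ is therefore $e^{-s}\mathbf 1_{A_a(s)}(t)$. On this event
$p(\tau_i)=p^a(\tau_i)$, by left-continuity. It follows that for every
nonnegative measurable function $f$,
\begin{equation}\label{sampling}
\m{f(\tau_i,p(\tau_i))}=\int_0^\infty\m{f(s,p(s));\ |a(s)|=i-1}\,ds.
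\end{equation}
Moreover, by \eqref{density} and Lemma \ref{L:fluid}(e), every nonnegative
measurable function $g$ of the prices satisfies
\begin{equation}\label{scaling}
\m{g(p(s));\ |a(s)|=i-1}=\gamma_i(g)\,s^{i-1}e^{-s},
\end{equation}
with a constant $\gamma_i(g)$ that does not depend on $s$.

Take $g(p)=\m{\xi_{\iota(p)}}$, so that $\Phi(s)=s\,g(p(s))$. Since $s<s^*$ exactly
when $|a(s)|<N$, comparison of \eqref{scaling} with \eqref{gen2} shows that
$\gamma_i(g)=\m{C_i}/i!$. By \eqref{sampling},
\begin{equation}\label{alli}
\m{\Phi(\tau_i)}=\frac{\m{C_i}}{i!}\int_0^\infty s^ie^{-s}\,ds=\m{C_i}.
\end{equation}
The case $i=m$ is \eqref{urnmean}.
\end{proof}

\section{Matroid constraints}

Let $P$ and $Q$ be matroids of rank $k$ on the rows and on the columns of $M$.
Let ${\min}_{P,Q}(M)$ be the least cost of a $k$-assignment whose rows form a
basis of $P$ and whose columns form a basis of $Q$. Uniform matroids give
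${\min}_k(M)$, while a matrix that is infinite off the diagonal gives the general
problem of a minimum common basis of two matroids. For exponential costs,
problems of a related kind were solved exactly by Martin Hessler and W\"astlund
\cite{HW10}.

By a \emph{chain} of rows we mean a strictly increasing sequence $X$ of sets
$$\emptyset=X_0\subset X_1\subset\dots\subset X_r=\{1,\dots,m\}.$$
Its sign is $\epsilon(X)=(-1)^{m-r}$. Chains of columns and their signs are
defined in the same way, with $n$ in place of $m$. Write $\eta(S)=|S|-\rank(S)$,
the rank being taken in $P$ or $Q$ as appropriate.

Given chains $X$ of rows and $Z$ of columns, we border $M$ as follows. For each
$l$, append $\eta(X_l)-\eta(X_{l-1})$ columns that are zero in the rows of $X_l$,
and $\eta(Z_l)-\eta(Z_{l-1})$ rows that are zero in the columns of $Z_l$. All
other new entries are infinite. The result is an $N$ by $N$ matrix $M^{X,Z}$. Let
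$K^{X,Z}_i=\m{\Delta(w)}$, where $w_j=\exp(-\lambda M^{X,Z}(i,j))$.

\begin{Thm}\label{T:matroid}
If $M$ has independent rows with entries in $[0,\infty]$, then for $\lambda>0$,
$$\m{e^{-\lambda\,{\min}_{P,Q}(M)}}
=\sum_{X,Z}\epsilon(X)\,\epsilon(Z)\,\MV\big(K^{X,Z}_1,\dots,K^{X,Z}_N\big).$$
\end{Thm}

\begin{proof}
We use the Brianchon-Gram relation in the form given by Harm Derksen and Alex
Fink \cite{DF10}. It states that the indicator function of the base polytope of
$P$ equals $\sum_X\epsilon(X)\mathbf 1_{R(X)}$, where
$$R(X)=\Big\{y\in\R^m:\ \sum_iy_i=k,\
\sum_{i\in X_l}y_i\leq\rank(X_l)\text{ for all }l\Big\}.$$
The same holds for $Q$.

Fix $M$ and a real number $v$. Let $T$ be the polytope of nonnegative $m$ by $n$
matrices that vanish where $M$ is infinite, have row and column sums at most 1,
and have cost at most $v$. Let $T_{P,Q}$ be the part of $T$ where the vectors of
row sums and column sums lie in the base polytopes of $P$ and $Q$. Let $T_{X,Z}$
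be the part where they lie in $R(X)$ and $R(Z)$. Multiplying the two relations,
we get
$$\mathbf 1_{T_{P,Q}}=\sum_{X,Z}\epsilon(X)\epsilon(Z)\mathbf 1_{T_{X,Z}}.$$
We apply the Euler characteristic, which is linear on the span of the indicator
functions of polytopes and equals 1 on each nonempty polytope.

By the integrality of the matroid intersection polytope \cite{E70}, $T_{P,Q}$ is
nonempty if and only if ${\min}_{P,Q}(M)\leq v$. Apart from the bound on the cost,
the constraints defining $T_{X,Z}$ come from two laminar families of positions,
and are therefore totally unimodular. So $T_{X,Z}$ is nonempty if and only if it
contains a $k$-assignment. A set of $k$ rows satisfies the constraints of $R(X)$
exactly when its complement has at least $\eta(X_l)$ elements in every $X_l$. By
Hall's theorem, this means that the complement can be matched to the new columns
at zero cost. The same applies to the columns. Hence
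$$\mathbf 1\{{\min}_{P,Q}(M)\leq v\}
=\sum_{X,Z}\epsilon(X)\epsilon(Z)\,\mathbf 1\{{\min}_N(M^{X,Z})\leq v\}.$$
Integrate against $\lambda e^{-\lambda v}\,dv$ over $v\geq0$, take expectations, and
use Theorem \ref{T:geometric}.
\end{proof}

\section{Comparing row distributions}

Through Theorem \ref{T:geometric}, inequalities for mixed volumes become
inequalities for random assignments. Fix $k$, $m$, $n$ and $\lambda>0$. When the
rows are independent with laws $\mu_1,\dots,\mu_m$, write
$F(\mu_1,\dots,\mu_m)$ for the Laplace transform in \eqref{main} and
$G(\mu_1,\dots,\mu_m)$ for $\m{{\min}_k(M)}$.

\begin{Thm}\label{T:compare}
For all row distributions,
\begin{equation}\label{AF}
F(\mu_1,\mu_2,\mu_3,\dots)^2\geq
F(\mu_1,\mu_1,\mu_3,\dots)\,F(\mu_2,\mu_2,\mu_3,\dots).
\end{equation}
If the entries have finite means and $\bar\mu=(\mu_1+\dots+\mu_m)/m$, then
\begin{equation}\label{mixture}
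G(\mu_1,\dots,\mu_m)\leq G(\bar\mu,\dots,\bar\mu).
\end{equation}
\end{Thm}

\begin{proof}
By \eqref{main}, the first statement is the Alexandrov-Fenchel inequality
\cite[Section~7.3]{S14},
$$\MV(K_1,K_2,K_3,\dots)^2\geq\MV(K_1,K_1,K_3,\dots)\,\MV(K_2,K_2,K_3,\dots).$$
Taking logarithms in \eqref{AF}, dividing by $\lambda$ and letting $\lambda\to0$,
we get
$$2G(\mu_1,\mu_2,\dots)\leq G(\mu_1,\mu_1,\dots)+G(\mu_2,\mu_2,\dots).$$
Since $G$ is symmetric and affine in each argument, it follows that $G$ does not
decrease when two arguments are both replaced by their average.

Consider the doubly stochastic $m$ by $m$ matrices $(q_{il})$ for which the laws
$\nu_i=\sum_lq_{il}\mu_l$ satisfy $G(\nu_1,\dots,\nu_m)\geq G(\mu_1,\dots,\mu_m)$.
They form a nonempty compact set that is closed under averaging two rows. An
element minimizing $\sum q_{il}^2$ must have all rows equal, and then every
$\nu_i$ is $\bar\mu$.
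\end{proof}

In particular, for any matrix whose rows are independent and have densities and
finite means, the fluid urn for $\bar\mu$ gives an upper bound on the expected
optimum.

\section{Specializing to exponential variables}

Finally we show how the original urn is recovered from Theorem \ref{T:urn}. Let
the entries be independent, and exponential of rate $w_j$ in column $j$. We take
$\lambda=0$. For $1\leq j\leq n$, the variable $\xi_j+p_j$ has the constant hazard
rate $w_j$ above $p_j$, so
$$D_j(p)=w_j\int_{p_j}^\infty Pr(U_p>r)\,dr\leq w_j\,u(p),$$
with equality if $p_j=0$. Put $z(s)=s\,u(p(s))$. By Lemma \ref{L:fluid}(a),
$$x_j(s)=\min(c_j,\ w_jz(s)).$$
Column $j$ still has price zero at the moment when it becomes full, so at that
moment $z(s)=c_j/w_j$. The numbers $c_j/w_j$ are independent and exponential of
rates $w_j$. Measured by the clock $z$, the columns therefore leave exactly as
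the balls leave the continuous time urn of \cite{BCR02, LW03}. The exponential
distribution is needed only for this step, which makes the order of the draws
independent of the prices.

Let $T_r$ be the time of the $r$-th draw from that urn, and let $i=m-k+r$, so that
$z(\tau_i)=T_r$. By \eqref{sampling} and \eqref{scaling},
$$\m{T_r}=\gamma_i(u)\int_0^\infty s^ie^{-s}\,ds=i!\,\gamma_i(u).$$
On the other hand, \eqref{alli}, Lemma \ref{L:optimal}(b) and \eqref{scaling} give
$$\m{C_i}-\m{C_{i-1}}=\m{\int_{\tau_{i-1}}^{\tau_i}u(p(s))\,ds}
=(i-1)!\,\gamma_i(u).$$
Since $C_{m-k}=0$, we conclude that
$$\m{{\min}_k(M)}=\sum_{r=1}^k\frac{\m{T_r}}{m-k+r}.$$
This is the Buck-Chan-Robbins formula for rows of weight 1. If the column
weights are also 1, then $\m{T_r}=\sum_{j=0}^{r-1}1/(n-j)$, and we arrive at
\eqref{CS}, of which \eqref{Parisi} is the case $k=m=n$.

\end{document}
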